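\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\s{\sigma}
\newcommand\oo{\infty}
\newcommand\muF{\mu^{\mathrm F}}
\newcommand\muB{\mu^{\mathrm B}}
\newcommand\muFB{\mu^{\mathrm{FB}}}
\newcommand\siF{\s^{\mathrm F}}
\newcommand\siB{\s^{\mathrm B}}
\newcommand\siFB{\s^{\mathrm{FB}}}
\newcommand\wt{\widetilde}
\newcommand\df[1]{\textbf{#1}}

\begin{document}

\title[Extendable self-avoiding walks: a short proof]
{Extendable self-avoiding walks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grimmett, Holroyd, and Peres showed that the connective constant $\mu$ of an
infinite, locally finite, strongly connected, quasi-transitive directed graph
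is unchanged if one counts only those self-avoiding walks that can be
continued for ever forwards, or backwards, or both ways at once. They showed
also that the forward count has growth rate $\mu$ from every starting vertex.
We give a short proof of the whole theorem, assuming only the lemmas of Fekete
and K\"onig. It does not distinguish between unimodular and non-unimodular
graphs, and it produces at least $c\mu^n$ forward extendable $n$-step walks
from each vertex, for some $c>0$.
\end{abstract}

\keywords{self-avoiding walk, connective constant, quasi-transitive graph,
compactness, generating function}
\subjclass[2010]{05C30, 82B20, 60K35}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a directed graph, with parallel edges allowed, and assume
that it is infinite, locally finite, strongly connected, and quasi-transitive.
Write $\s_n(v)$ for the number of self-avoiding walks (SAWs) with $n$ steps
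and initial vertex $v$, and put $\s_n:=\sup_v\s_n(v)$. The \df{connective
constant} of $G$ is
\begin{equation}\label{mudef}
\mu:=\lim_{n\to\oo}\s_n^{1/n}.
\end{equation}
It goes back to Hammersley \cite{Ham}, who showed that the supremum over
starting points is immaterial:
\begin{equation}\label{ham}
\lim_{n\to\oo}\s_n(v)^{1/n}=\mu,\qquad v\in V.
\end{equation}

A finite SAW may be trapped at one or both of its ends. Say that a SAW
$(v_0,\dots,v_n)$ is \df{forward extendable} if it can be completed to a SAW
$(v_i)_{i\ge0}$, \df{backward extendable} if it can be completed to a SAW
$(v_i)_{i\le n}$, and \df{doubly extendable} if it can be completed to a SAW
$(v_i)_{i\in\mathbb Z}$. We mark these three classes by the superscripts F, B,
and FB. Thus $\siF_n(v)$ counts the forward extendable $n$-step SAWs from $v$,
its supremum over $v$ is $\siF_n$, and $\muF:=\lim_n(\siF_n)^{1/n}$ if this
limit exists. Our object is a short proof of the following result.

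\begin{theorem}[Grimmett, Holroyd, and Peres \cite{GHP}]\label{main}
Suppose that the directed graph $G$ is infinite, locally finite, strongly
connected, and quasi-transitive.
\begin{itemize}
\item[(i)] Each of $\muF$, $\muB$, $\muFB$ exists and is equal to $\mu$.
\item[(ii)] For every vertex $v$, we have $\siF_n(v)^{1/n}\to\muF$ as
$n\to\oo$.
\end{itemize}
\end{theorem}

We obtain part (ii) in a sharper form than that stated in \cite{GHP}: there
exists $c=c(G)>0$ such that
\begin{equation}\label{sharp}
\siF_n(v)\ge c\mu^n,\qquad v\in V,\ n\ge0.
\end{equation}
Hammersley's result \eqref{ham} is not used below, and it follows from
\eqref{sharp} because $\siF_n(v)\le\s_n(v)\le\s_n$.

The only earlier proof of the full theorem known to us is the original one.
There, Furstenberg's theorem \cite{Fur} on the branching number of a
subperiodic tree leads to part (ii) and to the equalities $\mu=\muF$ and
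$\muB=\muFB$. These two equalities are then linked by mass transport when $G$
is unimodular. When it is not, they are linked by constructing a
quasi-geodesic and counting SAWs according to their intersections with it.
None of this machinery is needed here.

Another route is available for Cayley graphs, where (ii) is contained in (i).
Consider a language over a finite alphabet that is closed under taking
factors (blocks of consecutive letters). Shur \cite{Shur} proved that its
growth rate equals that of its two-sided extendable part; see also Rosenfeld
\cite{Ros}. The SAWs of a Cayley graph form such a language, and Aubrun and
Bitar \cite{AB} have pointed out the connection between \cite{Ros} and
\cite{GHP}. Our proof of (i) is the compactness argument that is customary
for statements of this type in symbolic dynamics, and we claim no novelty for
the method. The point is that it can be run directly on any quasi-transitive
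directed graph, with no labelling of the edges.

After fixing notation in Section~\ref{sec:def}, we prove part (i) in
Section~\ref{sec:blocks} by cutting a long SAW into doubly extendable blocks.
Part (ii) is proved in Section~\ref{sec:heavy}. A ratio of generating functions
singles out a plentiful class of `heavy' walks, and an extremal choice among
them allows a large family of walks to be re-routed simultaneously so as to
start at a given vertex.

\section{Preliminaries}\label{sec:def}

We keep the assumptions of Theorem~\ref{main} throughout. That is, $V$ is
infinite, all in-degrees and out-degrees are finite, every vertex can be
reached from every other by a directed walk, and the automorphism group has
finitely many orbits on $V$. Fix a finite set $S\subseteq V$ meeting every
orbit.

All walks follow the directions of the edges, and a walk is a \df{SAW} if it
repeats no vertex. Walks that use different parallel edges are different. The
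number of edges of $w$ is written $|w|$, and a vertex is regarded as a walk of
length $0$. If the walk $a$ ends where $b$ begins, their concatenation is
written $ab$.

An automorphism is a permutation of $V$ that preserves the multiplicities of
directed edges. On matching up parallel edges in any way, it gives a bijection
of the set of SAWs that preserves length and all the forms of extendability
considered in this paper. In particular, $\s_n=\max_{s\in S}\s_n(s)<\oo$.

We use two classical facts. \df{Fekete's lemma} states that if real numbers
$a_n\ge1$ satisfy $a_{m+n}\le a_ma_n$, then $a_n^{1/n}$ converges to
$\inf_{n\ge1}a_n^{1/n}$. \df{K\"onig's lemma} states that an infinite, locally
finite, rooted tree contains an infinite path from its root.

Only finitely many vertices can be reached from a given vertex in fewer than
$n$ steps, and a shortest walk to any other vertex is a SAW of length at least
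$n$. Hence $\s_n\ge1$. Cutting a SAW in two shows that $\s_{m+n}\le\s_m\s_n$.
By Fekete's lemma, the limit \eqref{mudef} exists in $[1,\oo)$, and
\begin{equation}\label{fekete}
\s_n\ge\mu^n,\qquad n\ge0.
\end{equation}

\section{Blocks}\label{sec:blocks}

Call a finite SAW $w$ \df{$k$-extendable} if there is a SAW of the form $awb$
with $|a|=|b|=k$. This condition becomes stronger as $k$ increases.

\begin{lemma}\label{compact}
For each $n\ge1$ there exists $k$ such that every $k$-extendable SAW of length
$n$ is doubly extendable.
\end{lemma}

\begin{proof}
Given a finite SAW $w$, arrange the SAWs $awb$ with $|a|=|b|$ in a tree with
root $w$, the parent of a walk being obtained by deleting its first and last
steps. This tree is locally finite, since $G$ is. If it is infinite, K\"onig's
lemma gives a nested sequence of SAWs whose union is a doubly infinite SAW
containing $w$. So, if $w$ is not doubly extendable, it fails to be
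$k$-extendable for all large $k$. Only finitely many $n$-step SAWs start in
$S$, and therefore one value of $k$ serves for all of these. On applying
automorphisms, we see that it serves for every $n$-step SAW.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Fix $n\ge1$, and take $k$ as in Lemma~\ref{compact}. Cut a SAW of length
$mn+2k$ into an initial piece of length $k$, then $m$ blocks of length $n$,
and a final piece of length $k$. Each block has at least $k$ steps of the walk
on either side of it, and is therefore doubly extendable. Choosing the pieces
in order, each from the endpoint of the one before, we find by \eqref{fekete}
that
$$
\mu^{mn+2k}\le\s_{mn+2k}\le\s_k\,(\siFB_n)^m\,\s_k.
$$
Take $m$th roots and let $m\to\oo$ to obtain $\mu^n\le\siFB_n$. A doubly
extendable SAW is both forward and backward extendable, so
$$
\mu^n\le\siFB_n\le\siF_n\le\s_n,\qquad \mu^n\le\siFB_n\le\siB_n\le\s_n.
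$$
Since $\s_n^{1/n}\to\mu$, the three limits exist and equal $\mu$.
\end{proof}

\noindent
\textbf{Remarks.}
Unimodularity plays no part because no walk is ever reversed: every piece is
counted from its initial vertex. Connectivity was used only to ensure that
$\s_n\ge1$. If some $\s_n$ vanishes then all four constants are $0$, so part
(i) holds for every locally finite, quasi-transitive directed graph. This
extension was noted in \cite{GHP} for unimodular graphs and for transitive
graphs.

\section{Heavy walks}\label{sec:heavy}

For a finite SAW $w$, let $E_n(w)$ be the finite set of $n$-step walks $b$ for
which $wb$ is a SAW.

\begin{lemma}\label{heavy}
There is a function $f$ from the set of finite SAWs to $[0,1]$ such that
$f(s)>0$ for some vertex $s$, and
\begin{equation}\label{sub}
\mu^nf(w)\le\sum_{b\in E_n(w)}f(wb)
\end{equation}
for every finite SAW $w$ and every $n\ge0$.
\end{lemma}

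\begin{proof}
For $0<x<1/\mu$, let
$$
Z(x):=\sum_{n\ge0}\s_nx^n,\qquad Z_w(x):=\sum_{n\ge0}|E_n(w)|\,x^n.
$$
The members of $E_n(w)$ are SAWs from the endpoint of $w$, so
$Z_w(x)\le Z(x)$, and $Z(x)$ is finite by \eqref{mudef}. Define
$$
f(w):=\limsup_{x\uparrow1/\mu}\frac{Z_w(x)}{Z(x)}\in[0,1].
$$
Since $Z\le\sum_{s\in S}Z_s$ and $S$ is finite, $f(s)>0$ for some $s\in S$.

Sorting the continuations of $w$ by their first step gives
$$
Z_w(x)=1+x\sum_{b\in E_1(w)}Z_{wb}(x).
$$
Divide by $Z(x)$ and let $x\uparrow1/\mu$. The sum has finitely many terms,
and $Z(x)\to\oo$ by \eqref{fekete}, so we obtain \eqref{sub} with $n=1$. The
general case follows by induction.
\end{proof}

Call a finite SAW $w$ \df{heavy} if $f(w)>0$. By \eqref{sub} and the bound
$f\le1$,
\begin{equation}\label{many}
\bigl|\{b\in E_n(w): wb\text{ is heavy}\}\bigr|\ge f(w)\mu^n.
\end{equation}
In particular, every heavy walk can be prolonged by one step to a heavy walk.

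\begin{proof}[Proof of Theorem~\ref{main}(ii) and of \eqref{sharp}]
Let $v\in V$, and let $s$ be as in Lemma~\ref{heavy}. By strong connectivity
there is a finite SAW $\pi$ from $v$ to $s$. Among the heavy walks starting at
$s$ (of which $s$ itself is one), choose $w$ to have the greatest possible
number of vertices in common with $\pi$. Let $\wt w$ be the walk that follows
$\pi$ until it first meets $w$, and then follows $w$ to its end. This is a SAW
from $v$ with the same final vertex as $w$, and each of its vertices lies on
$\pi$ or on $w$.

Suppose that $wb$ is heavy. The vertices of $b$ other than its first are not
on $w$, because $wb$ is a SAW. Neither are they on $\pi$, for otherwise $wb$
would share more vertices with $\pi$ than $w$ does. Hence $\wt wb$ is a SAW.
We may prolong $b$ indefinitely, one step at a time, keeping $wb$ heavy, and
what we have just shown applies at every stage. Therefore $\wt wb$ is forward
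extendable.

Write $\ell=|\wt w|$. By \eqref{many},
$$
\siF_{\ell+n}(v)\ge f(w)\mu^n,\qquad n\ge0.
$$
The initial segments of $\wt w$ show that $\siF_n(v)\ge1$ for $n<\ell$. Thus
$\siF_n(v)\ge c_v\mu^n$ for all $n\ge0$, where $c_v:=f(w)\mu^{-\ell}>0$. Since
$\siF_n(v)$ depends on $v$ only through its orbit, \eqref{sharp} holds with
$c=\min_{v\in S}c_v$. Finally, $\siF_n(v)\le\s_n$, so
$\siF_n(v)^{1/n}\to\mu$, and $\mu=\muF$ by part (i).
\end{proof}

\noindent
\textbf{Remarks.}
The device of normalising by a series that diverges at its critical point is
borrowed from Patterson's construction of measures on limit sets \cite{Pat}.
The function $\mu^{-|w|}f(w)$ acts as a flow on the tree of SAWs, with an
inequality in place of conservation of mass. Lemma~\ref{heavy} is thus a
direct substitute for the theorem of Furstenberg used in \cite{GHP}; see
\cite[Chap.~3]{LyP} for that theorem and its relation to flows. The heavy walks
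are counterparts of the `good' vertices of \cite{GHP}, to which $v$ is likewise
joined by a finite walk.

One cannot in general take $c=1$ in \eqref{sharp}. Attach a leaf to each
vertex of the $3$-regular tree, and give every edge both directions. Then
$\mu=2$, while $\siF_n(v)=\frac34\cdot2^n$ if $v$ is a leaf and $n\ge2$.

\end{document}
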